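\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[dvipsnames]{xcolor}
\usepackage{colortbl}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\title{Pinning Down the Randomized Distortion of Every $p$-Mean Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

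\begin{document}

\maketitle

\begin{abstract}
Voters have unit-sum utilities for $m$ candidates but report only rankings, from which a voting rule chooses a lottery. The rule's distortion is the largest factor by which its welfare can fall short of the optimum. The standard one-parameter family of welfare functions consists of the $p$-means of the voters' utilities. Ebadian, Kahng, Peters, and Shah~\cite{EKPS24} show that the optimal distortion is $\Theta(\sqrt m)$ for utilitarian welfare ($p=1$) and $\Theta(\log m)$ for Nash welfare ($p=0$), and leave the other finite values of $p$ open.

We settle the question for every fixed real $p$. The optimal distortion is
\[
\Theta\Bigl(m^{\frac{|p|}{1+|p|}}\,(\log m)^{\frac{1+p}{1-p}}\Bigr)\ \text{ if }-1\le p\le0,
\qquad\text{and}\qquad
\Theta\Bigl(m^{\frac{|p|}{1+|p|}}\Bigr)\ \text{ otherwise.}
\]
For Nash welfare we also find the leading constant: the optimal distortion is $\ln m\pm O(\ln\ln m)$, and so is the best approximation to proportional fairness.

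Our main tool is the random-size stable lottery, which Shah~\cite{Sha26} introduced to bound metric distortion. We read its stability guarantee as a system of prices and choose the distribution of the number of draws so that the prices match the objective. A power law handles positive $p$. A geometric distribution handles Nash welfare and, together with a profile-dependent refinement, negative $p$. Three explicit families of profiles give matching lower bounds for all randomized rules.
\end{abstract}

\newpage
\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

A ballot records the order in which a voter likes the candidates, while the quality of a collective decision depends on how much she likes them. Distortion, introduced by Procaccia and Rosenschein~\cite{PR06}, measures the welfare that a voting rule loses by seeing only the order. Most work on distortion takes welfare to be the sum of the voters' utilities. The sum is indifferent to how utility is shared, which is a poor fit when, for example, a lottery represents the division of a public budget. Welfare economics offers a standard way to tune the concern for equality, namely the $p$-mean of the utilities~\cite{Mou03}. It is the average at $p=1$, the Nash welfare at $p=0$, and the harmonic mean at $p=-1$, and it tends to the minimum as $p\to-\infty$.

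We work in the usual unit-sum model. Each voter has nonnegative utilities for the $m$ candidates that add up to one, and she reports a ranking consistent with them. A randomized rule maps the rankings to a lottery, which each voter values at its expected utility. The rule's \emph{$p$-mean distortion} is the worst-case ratio between the $p$-mean welfare of the best lottery and that of the lottery it returns.

The uniform lottery gives every voter utility $1/m$, so distortion $m$ is always achievable. At the two ends of the scale one cannot do much better. Take $m-1$ voters, where voter $i$ ranks her own candidate $c_i$ first and a common candidate $c^\star$ second. Every lottery gives probability at most $1/(m-1)$ to some $c_i$. Suppose that voter $i$ cares only about $c_i$.
\begin{itemize}
\item If the others are indifferent among all candidates, the best-off voter gets at most $1/(m-1)$, although choosing $c_i$ would give voter $i$ utility $1$.
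\item If the others split their utility evenly between their top two choices, the worst-off voter gets at most $1/(m-1)$, although choosing $c_i$ and $c^\star$ with probabilities $1/3$ and $2/3$ would give everyone $1/3$.
\end{itemize}
Hence the optimal distortion is $\Theta(m)$ at $p=\pm\infty$.

In between, rankings are much more useful. For $p=1$, Boutilier et al.~\cite{BCHL15} prove a lower bound of $\Omega(\sqrt m)$, and Ebadian et al.~\cite{EKPS24} match it. The latter also show that the answer is $\Theta(\log m)$ for $p=0$, and they raise the problem of extending their results to other $p$-means. To our knowledge, no tight bound was known for any other finite $p$.

\begin{quote}
\emph{For each $p$, how well can a randomized voting rule approximate the optimal $p$-mean welfare from rankings alone?}
\end{quote}

\subsection{Our Results}

Write $\opt_p(m)$ for the smallest $p$-mean distortion of a randomized rule on $m$ candidates. Our main result determines it for every $p$. Constants hidden by asymptotic notation may depend on $p$, but never on the number of voters or candidates.

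\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every fixed $p\in\mathbb R$,
\[
\opt_p(m)=\Theta\Bigl(m^{\frac{|p|}{1+|p|}}\,(\log m)^{\gamma(p)}\Bigr),
\qquad\text{where}\qquad
\gamma(p)=\begin{cases}\frac{1+p}{1-p},&-1\le p\le0,\\[2pt]0,&\text{otherwise.}\end{cases}
\]
\end{restatable}

The power of $m$ is symmetric in $p$. For example, the harmonic mean is as hard to approximate as the arithmetic mean, and Nash welfare is the only $p$-mean with subpolynomial distortion. The logarithmic factor is not symmetric. It disappears as soon as $p$ is positive, whereas on the negative side it fades gradually and vanishes at the harmonic mean.

At $p=0$, Theorem~\ref{thm:main} repeats the known order of growth, and our second result sharpens it. It also covers proportional fairness, a stronger guarantee that we define in Section~\ref{sec:pf}. Write $\opt_{\pf}(m)$ for the best approximation to proportional fairness. The upper bound of~\cite{EKPS24} on both quantities is $(2+o(1))\ln m$.

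\begin{restatable}{theorem}{nashthm}\label{thm:nash}
As $m\to\infty$,
\[
\ln m-2\ln\ln m-O(1)\ \le\ \opt_0(m)\ \le\ \opt_{\pf}(m)\ \le\ \ln m+\ln\ln m+O(1).
\]
\end{restatable}

A designer may not wish to commit to one value of $p$. Our third result says that little is lost by not doing so.

\begin{restatable}{theorem}{universalthm}\label{thm:universal}
There is a single rule whose $p$-mean distortion is $O(\opt_p(m))$ for every $p\le0$. There is also a single rule whose $p$-mean distortion is $O\bigl((m^{|p|}\log m)^{1/(1+|p|)}\bigr)$ for every $p\in\mathbb R$.
\end{restatable}

Table~\ref{tab:bounds} compares our bounds with earlier ones.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{@{}lXl@{}}
\toprule
Objective & Optimal distortion & Source\\
\midrule
$p=1$ & $\Theta(\sqrt m)$ & \cite{BCHL15,EKPS24}\\
$p=0$ & $\Theta(\log m)$ & \cite{EKPS24}\\
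\midrule
\rowcolor{lightgray!50} $p>0$ & $\Theta\bigl(m^{p/(1+p)}\bigr)$ & this paper\\
\rowcolor{lightgray!50} $p=0$ & $\ln m\pm O(\ln\ln m)$ & this paper\\
\rowcolor{lightgray!50} $-1<p<0$ & $\Theta\bigl(m^{|p|/(1+|p|)}(\log m)^{(1-|p|)/(1+|p|)}\bigr)$ & this paper\\
\rowcolor{lightgray!50} $p\le-1$ & $\Theta\bigl(m^{|p|/(1+|p|)}\bigr)$ & this paper\\
\bottomrule
\end{tabularx}
\caption{Optimal randomized distortion of $p$-mean welfare with unit-sum utilities.}
\label{tab:bounds}
\end{table}

\subsection{Technical Overview}

\paragraph{Random-size stable lotteries as prices.}
Let $D$ be a random positive integer. Shah~\cite{Sha26} shows that every profile has a lottery $R$ such that no candidate beats $D$ independent draws from $R$, in the eyes of a random voter, with probability above $\E[1/(D+1)]$. His key idea is that the distribution of $D$ can be tuned, through its generating function, to control different parts of the rankings. We apply this idea to a different objective. Suppose that $R$ puts mass $x$ on the candidates that a voter ranks at or above $c$. We let her charge the price $\psi(x)=\E[(1-x)^D]$ for $c$. Stability says that every competing lottery has a small average price. A competitor can therefore give few voters much more than $R$ does, and the shape of $\psi$ determines which gains are expensive.

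\paragraph{Why a random number of draws helps.}
Let $p>0$, and fix a threshold $K$. A voter who gains more than a factor of order $K$ from a competing lottery has a prefix of her ranking that receives some mass $y$ from the competitor and mass less than $y/K$ from $R$. Her contribution to the $p$-mean is governed by $y^p$. If $D=K$ deterministically, the price is essentially flat below $1/K$, and we can bound only the average of $y$. This is enough for $p\ge1$, but not for $p<1$, where many small gains outweigh a few large ones. Taking $\Pr[D=d]\propto d^{-p}$ for $d\ge K$ makes the price behave like $x^{p-1}$. The cost of a gain is then proportional to $y^p$, which is exactly the quantity we need to bound. For $p=0$ the right price is $1/x$, and a geometric $D$ produces a smoothed version of it with no loss in the leading constant.

\paragraph{Where the logarithm comes from.}
For negative $p$, the danger is a small group of voters whom the rule leaves with utility about $1/m$. Proportional fairness bounds the size of this group, but costs a factor of $\log m$. Such a group matters most when the competing lottery makes everyone else well off. A voter with unit-sum utilities can be well off only if the competitor serves a short prefix of her ranking, and short prefixes are easy to treat fairly. We show that a voter with utility $g$ under the competitor adds only $O(\min\{1/g,\log m\})$ to the best achievable proportional fairness. She adds $g^{-|p|}$ to the competitor's welfare expression. The largest ratio between these two quantities is $(\log m)^{1-|p|}$ when $|p|<1$, and is constant otherwise.

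\paragraph{Lower bounds for every rule.}
For $p>0$, it suffices to take voters with distinct favorites. For $p\le0$, we use profiles in which each ranking passes through logarithmically many scales. The rule must divide its probability among all possible deviations, while the competitor concentrates on a randomly chosen one. Averaging over this choice and applying convexity handles all lotteries at once.

\subsection{Related Work}

\paragraph{Utilitarian distortion.}
Under unit-sum utilities, the optimal deterministic distortion is $\Theta(m^2)$~\cite{CP11,CNPS17}. Boutilier et al.~\cite{BCHL15} bring the randomized distortion within a small factor of $\sqrt m$. Ebadian et al.~\cite{EKPS24} remove that factor by mixing the uniform lottery with a stable lottery over committees~\cite{CJMW20}. We follow both papers in mixing with the uniform lottery to guarantee a minimum utility. Our lower bound for positive $p$ is the construction of~\cite{BCHL15} with a different number of groups.

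\paragraph{Fairness objectives.}
The closest work to ours is~\cite{EKPS24}. It introduces proportional fairness to this setting, expresses it through the masses of prefixes, and bounds it by a minimax argument. It also proves logarithmic lower bounds for proportional fairness, Nash welfare, and the core. The use of logarithmically many scales in lower bounds goes back to that paper. The $p$-means have been studied as a family in fair division~\cite{BBKS20}, where the utilities are known and the obstacle is computation.

\paragraph{Stable lotteries.}
Maximal lotteries~\cite{Kre65,Fis84} are stable against one draw. Charikar et al.~\cite{CRTW25} extend them to a fixed number of independent draws, and Shah~\cite{Sha26} to a random number. Lotteries that are stable for a nonlinear function of a candidate's percentile also appear in work on Condorcet winning sets~\cite{CLRVW25,SNL26}, and in the improved metric distortion bound of Cai et al.~\cite{CFHRWY26}. The existence theorem that we use is due to Shah. Our contribution is the choice of draw distributions for $p$-means, their analysis, and the lower bounds.

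\section{Preliminaries}\label{sec:model}

There are a set $C$ of $m\ge2$ candidates and a finite set $V$ of voters. A \emph{profile} $\sigma$ specifies a strict ranking $\succ_v$ of $C$ for each voter $v$. The symbols $\E_v$ and $\Pr_v$ refer to a uniformly random voter. The \emph{prefix} of voter $v$ that ends at $c$ is
\[
h_v(c)=\{c\}\cup\{c'\in C:c'\succ_v c\}.
\]
A \emph{lottery} is a probability distribution on $C$, and $U$ is the uniform lottery. We write $P\ge U/2$ if $P(c)\ge1/(2m)$ for every $c$.

A collection $u=(u_v)_{v\in V}$ of nonnegative utility functions is \emph{consistent} with $\sigma$ if $\sum_c u_v(c)=1$ for each $v$, and $c\succ_v c'$ implies $u_v(c)\ge u_v(c')$. We put $u_v(P)=\sum_cP(c)u_v(c)$. Thus $u_v(P)\le1$ always, and $u_v(P)\ge1/(2m)$ whenever $P\ge U/2$.

\begin{definition}[$p$-mean distortion]
For consistent utilities $u$, the \emph{$p$-mean welfare} of a lottery $P$ is
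\[
W_p(P)=\bigl(\E_v[u_v(P)^p]\bigr)^{1/p}\quad\text{for }p\ne0,
\qquad
W_0(P)=\exp\bigl(\E_v[\ln u_v(P)]\bigr).
\]
For $p\le0$, we set $W_p(P)=0$ if some voter has utility zero. The \emph{$p$-mean distortion} of $P$ on $\sigma$ is
\[
\dist_p(P)=\sup_{u\text{ consistent with }\sigma}\ \frac{\max_Q W_p(Q)}{W_p(P)},
\]
where $Q$ ranges over lotteries. The numerator is at least $1/m$, and the ratio is $+\infty$ if the denominator vanishes. The distortion of a rule is the supremum over profiles of the distortion of its output. The infimum over all rules is $\opt_p(m)$.
\end{definition}

Throughout, $\Lambda=\ln(2m)$. Note that $\Lambda>1$.

\section{Random-Size Stable Lotteries as Prices}\label{sec:prices}

We first put random-size stability in the form that we need.

\begin{definition}[Price function]
For a positive-integer-valued random variable $D$, define
\[
\psi(x)=\E[(1-x)^D]\quad\text{for }x\in[0,1],
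\qquad
\mu=\int_0^1\psi(x)\diff x=\E\left[\frac1{D+1}\right].
\]
The function $\psi$ is continuous, nonincreasing, and convex.
\end{definition}

The quantity $\psi(R(h_v(c)))$ is the probability that voter $v$ strictly prefers $c$ to each of $D$ independent draws from $R$. The next statement is therefore a consequence of Shah's existence theorem, which also credits $c$ with a share of the ties. We include the short minimax proof, following~\cite{CRTW25,Sha26}.

\begin{theorem}[Random-size stability~\cite{Sha26}]\label{thm:rsl}
For every profile and every positive-integer-valued random variable $D$, there is a lottery $R$ such that
\begin{equation}\label{eq:stable}
\E_v\bigl[\psi(R(h_v(c)))\bigr]\le\mu\qquad\text{for every }c\in C.
\end{equation}
\end{theorem}

\begin{proof}
Let $F(Q,R)=\E_v\bigl[\sum_cQ(c)\,\psi(R(h_v(c)))\bigr]$. This function is continuous, linear in $Q$, and convex in $R$. For a fixed voter, lay out intervals of lengths $Q(c)$ along $[0,1]$, starting with her favorite candidate. The interval of $c$ has right endpoint $Q(h_v(c))$. Because $\psi$ is nonincreasing, $\sum_cQ(c)\psi(Q(h_v(c)))\le\int_0^1\psi=\mu$. Hence $F(Q,Q)\le\mu$ for every $Q$, and the minimax theorem gives
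\[
\min_R\max_QF(Q,R)=\max_Q\min_RF(Q,R)\le\mu.\qedhere
\]
\end{proof}

We call a lottery satisfying~\eqref{eq:stable} \emph{stable for $D$}. The following consequence allows a different prefix to be chosen for each voter.

\begin{lemma}[Paying for prefixes]\label{lem:pay}
Let $R$ be stable for $D$ and let $Q$ be any lottery. For each voter $v$, let $A_v$ be either empty or one of her prefixes. Then
\[
\E_v\bigl[Q(A_v)\,\psi(R(A_v))\bigr]\le\mu.
\]
\end{lemma}

\begin{proof}
If $c\in A_v$, then $h_v(c)\subseteq A_v$, so $\psi(R(h_v(c)))\ge\psi(R(A_v))$. Therefore
\[
Q(A_v)\,\psi(R(A_v))\le\sum_{c\in C}Q(c)\,\psi(R(h_v(c))).
\]
Average over the voters and apply~\eqref{eq:stable}.
\end{proof}

\section{Bounding the Distortion via a Power-Law Number of Draws}\label{sec:positive}

In this section $p>0$ and $a=\min\{p,1\}$.

\begin{definition}[Power-law rule]\label{def:power}
Let
\[
K=\left\lceil\left(\frac{16m^p}{a^2}\right)^{1/(1+p)}\right\rceil,
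\qquad
\Pr[D=d]=\frac{d^{-a}}{Z}\quad\text{for }d\in\{K,K+1,\ldots,K+2m\},
\]
where $Z$ is the normalizing constant. The rule takes a lottery $R$ that is stable for $D$ and returns $P=(R+U)/2$.
\end{definition}

\paragraph{Proof strategy.}
We split a voter's utility for a competing lottery into a part that is at most a multiple of her utility for $P$ and a remainder. The prices then bound a moment of the remainder.

\begin{definition}[Underserved prefixes and excess]
Fix a lottery $Q$. A prefix $A$ of voter $v$ is \emph{underserved} if $Q(A)>8K\cdot P(A)$. Her \emph{excess} $y_v$ is the largest value of $Q(A)$ over her underserved prefixes, and is zero if she has none.
\end{definition}

\begin{lemma}[Splitting the utility]\label{lem:split}
For all consistent utilities and every voter $v$, we have $u_v(Q)\le8K\,u_v(P)+y_v$.
\end{lemma}

\begin{proof}
Let $\alpha(c)\ge0$ be the difference between $u_v(c)$ and the utility of the next candidate in $v$'s ranking, with $\alpha(c)=u_v(c)$ for her last candidate. Then $u_v(X)=\sum_c\alpha(c)X(h_v(c))$ for every lottery $X$, and $\sum_c\alpha(c)=\max_cu_v(c)\le1$. Every prefix $A$ satisfies $Q(A)\le8K\cdot P(A)+y_v$. Sum this inequality with the weights $\alpha(c)$.
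\end{proof}

The next lemma is where the power law is used.

\begin{lemma}[A moment of the excess]\label{lem:moment}
For every lottery $Q$, we have $\E_v[y_v^a]\le16/(aK)$.
\end{lemma}

\begin{proof}
Consider a voter with $y=y_v>0$, and let $A_v$ be an underserved prefix with $Q(A_v)=y$. Since $P\ge U/2$ and $P=(R+U)/2$, we have
\[
y>\frac{4K}{m}
\qquad\text{and}\qquad
x:=R(A_v)\le2P(A_v)<\frac{y}{4K}\le\frac14.
\]
Let $j=\lceil K/y\rceil$. Then $K\le j\le m$ and $j\le2K/y$. Each $d\in\{j,\ldots,2j-1\}$ thus lies in the support of $D$ and satisfies $dx\le1$. As $1-x\ge4^{-x}$ on $[0,1/2]$, each such $d$ has $(1-x)^d\ge1/4$. Keeping only these $j$ terms of $\psi$ gives
\[
Z\,\psi(x)\ge\frac{j\,(2j)^{-a}}4\ge\frac{j^{1-a}}8\ge\frac18\left(\frac Ky\right)^{1-a}.
\]
Hence $Z\,Q(A_v)\psi(R(A_v))\ge K^{1-a}y_v^a/8$. This also holds for voters with $y_v=0$ if we take $A_v$ to be empty. On the other hand,
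\[
Z\mu\le\sum_{d\ge K}d^{-1-a}\le K^{-1-a}+\frac{K^{-a}}a\le\frac{2K^{-a}}a.
\]
Lemma~\ref{lem:pay} now gives $K^{1-a}\E_v[y_v^a]/8\le2K^{-a}/a$, as required.
\end{proof}

\begin{proposition}\label{prop:positive-upper}
For $p>0$, the power-law rule has $p$-mean distortion at most $22K=O(m^{p/(1+p)})$.
\end{proposition}

\begin{proof}
Fix consistent utilities and a lottery $Q$. Recall that $W_p(P)\ge1/(2m)$.

Suppose that $p\le1$, so that $a=p$. The map $t\mapsto t^p$ is subadditive, so Lemmas~\ref{lem:split} and~\ref{lem:moment} give
\[
\left(\frac{W_p(Q)}{W_p(P)}\right)^p\le(8K)^p+\frac{16(2m)^p}{pK}\le(1+p)(8K)^p.
\]
The last step uses $K^{1+p}\ge16m^p/p^2$. Since $(1+p)^{1/p}\le e$, the ratio is at most $8eK<22K$.

Suppose that $p>1$, so that $a=1$ and $y_v^p\le y_v$. Minkowski's inequality and the same two lemmas give
\[
\frac{W_p(Q)}{W_p(P)}\le8K+2m\left(\frac{16}K\right)^{1/p}\le10K,
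\]
where we used $K^{1+p}\ge16m^p$.
\end{proof}

\section{Optimal Rules for Nash Welfare and for Negative \texorpdfstring{$p$}{p}}\label{sec:nonpositive}

\subsection{Proportional fairness from a geometric number of draws}\label{sec:pf}

\begin{definition}[Proportional fairness~\cite{EKPS24}]
For a profile $\sigma$ and a lottery $P$, let
\[
\pf(P)=\max_{c\in C}\ \E_v\left[\frac1{P(h_v(c))}\right],
\qquad
\pf^\star(\sigma)=\min_P\pf(P).
\]
The minimum is attained because $\pf$ is lower semicontinuous. Let $\opt_{\pf}(m)=\sup_\sigma\pf^\star(\sigma)$.
\end{definition}

The following observation, from~\cite{EKPS24}, connects this definition to utilities.

\begin{lemma}\label{lem:pf}
If $\pf(P)$ is finite, then $\pf(P)$ is the maximum of $\E_v[u_v(Q)/u_v(P)]$ over consistent utilities $u$ and lotteries $Q$. In particular, $\dist_0(P)\le\pf(P)$.
\end{lemma}

\begin{proof}
Finiteness implies that each voter's favorite has positive probability, so $u_v(P)>0$. For every $c$ we have $u_v(P)\ge u_v(c)P(h_v(c))$. Hence $\E_v[u_v(c)/u_v(P)]\le\pf(P)$, and we may average over $c\sim Q$. Equality holds when $Q$ is concentrated on a maximizing candidate $c$ and each $u_v$ is uniform on $h_v(c)$. Finally, $W_0(Q)/W_0(P)$ is the geometric mean of the ratios $u_v(Q)/u_v(P)$, which is at most their arithmetic mean.
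\end{proof}

\begin{proposition}[Geometric rule]\label{prop:geometric}
Let $\eta\in(0,1)$ and $\varepsilon=\eta/m$, and let $\Pr[D=d]=\varepsilon(1-\varepsilon)^{d-1}$ for $d\ge1$. If $R$ is stable for $D$, then $P=(1-\eta)R+\eta U$ satisfies
\[
\pf(P)\le\frac{\ln(m/\eta)}{1-\eta}.
\]
In particular, taking $\eta=1/2$ gives a lottery $P\ge U/2$ with $\pf(P)\le2\Lambda$.
\end{proposition}

\begin{proof}
Summing the geometric series gives
\[
\psi(x)=\frac{\varepsilon(1-x)}{\varepsilon+(1-\varepsilon)x},
\qquad\text{and hence}\qquad
\frac1{\varepsilon+(1-\varepsilon)x}=1+\frac{1-\varepsilon}{\varepsilon}\,\psi(x).
\]
Fix $c$ and let $x_v=R(h_v(c))$. Because $\mu=\int_0^1\psi$, stability implies
\[
\E_v\left[\frac1{\varepsilon+(1-\varepsilon)x_v}\right]
\le\int_0^1\frac{\diff x}{\varepsilon+(1-\varepsilon)x}
=\frac{\ln(1/\varepsilon)}{1-\varepsilon}.
\]
Since $\varepsilon\le\eta$, we also have
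\[
P(h_v(c))\ge(1-\eta)x_v+\varepsilon\ge\frac{1-\eta}{1-\varepsilon}\bigl(\varepsilon+(1-\varepsilon)x_v\bigr).
\]
The two displays together prove the bound.
\end{proof}

\subsection{From proportional fairness to \texorpdfstring{$p$}{p}-means}

Markov's inequality turns a proportional fairness guarantee into a distortion bound. For negative $p$, we keep track of the competitor's welfare, because the optimal bound depends on it.

\begin{lemma}\label{lem:markov}
Let $p\ne0$ and $q=|p|$. Fix consistent utilities, a lottery $P\ge U/2$, and a lottery $Q$ with $W_p(Q)>0$. Put $G=1$ if $p>0$, and $G=\E_v[u_v(Q)^{-q}]\ge1$ if $p<0$. Then
\[
\frac{W_p(Q)}{W_p(P)}\le e\left(\frac{(2m)^q\,\pf(P)}{qG}\right)^{1/(1+q)}.
\]
\end{lemma}

\begin{proof}
Let $t>0$. By Lemma~\ref{lem:pf} and Markov's inequality, at most a $\pf(P)/t$ fraction of the voters have $u_v(Q)>t\,u_v(P)$. Each of them has $u_v(Q)\le1$ and $u_v(P)\ge1/(2m)$. Therefore,
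\begin{align*}
\E_v[u_v(Q)^q]&\le t^q\,\E_v[u_v(P)^q]+\frac{\pf(P)}t&&\text{if }p>0,\\
\E_v[u_v(P)^{-q}]&\le t^q\,G+\frac{(2m)^q\pf(P)}t&&\text{if }p<0.
\end{align*}
Divide the first line by $\E_v[u_v(P)^q]\ge(2m)^{-q}$ and the second by $G$. In both cases,
\[
\left(\frac{W_p(Q)}{W_p(P)}\right)^q\le t^q+\frac{(2m)^q\pf(P)}{Gt}.
\]
Choose $t$ so that $t^{1+q}=(2m)^q\pf(P)/(qG)$. The right-hand side becomes $(1+q)t^q\le(et)^q$.
\end{proof}

\subsection{Well-off voters are cheap to treat fairly}

Substituting $\pf(P)\le2\Lambda$ and $G\ge1$ in Lemma~\ref{lem:markov} gives the right power of $m$, but too large a power of $\log m$. The two estimates cannot be tight together. The next lemma shows that a profile on which some lottery makes most voters well off admits much better proportional fairness.

\begin{lemma}[Profile-dependent proportional fairness]\label{lem:refined}
For every profile $\sigma$, all consistent utilities $u$, and every lottery $Q$,
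\[
\pf^\star(\sigma)\le12\,\E_v\left[\min\left\{\frac1{u_v(Q)},\Lambda\right\}\right].
\]
\end{lemma}

\begin{proof}
Write $g_v=u_v(Q)$. Let $V_1=\{v:g_v\ge1/\Lambda\}$ and $V_2=V\setminus V_1$, and put
\[
M_1=\frac1{|V|}\sum_{v\in V_1}\frac1{g_v},
\qquad
M_2=\frac{|V_2|}{|V|}\,\Lambda.
\]
The expectation in the statement equals $M_1+M_2$. We construct one lottery for each of the two groups, taking it to be $U$ if the group is empty.

For $v\in V_1$, let $A_v=\{c:u_v(c)\ge g_v/2\}$. This is a nonempty prefix, and the unit-sum condition gives $|A_v|\le2/g_v$. Moreover, $g_v\le Q(A_v)+g_v/2$, so $Q(A_v)\ge g_v/2$. Let $s(c)$ be the fraction of all voters who belong to $V_1$ and have $c\in A_v$. Then $\sum_cs(c)\le2M_1$. Let $P_1$ be the lottery proportional to $s$.

For $V_2$, apply Proposition~\ref{prop:geometric} with $\eta=1/2$ to the rankings of these voters alone. This gives a lottery $P_2$ with
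\[
\frac1{|V|}\sum_{v\in V_2}\frac1{P_2(h_v(c))}\le2M_2\qquad\text{for every }c.
\]

Let $P=(Q+P_1+P_2)/3$ and fix $c$. We bound the contributions of three kinds of voters to $\E_v[1/P(h_v(c))]$.
\begin{itemize}
\item Voters $v\in V_1$ with $c\in A_v$ have $P(h_v(c))\ge P_1(c)/3\ge s(c)/(6M_1)$. They form an $s(c)$ fraction of the electorate, so they contribute at most $6M_1$.
\item Voters $v\in V_1$ with $c\notin A_v$ have $A_v\subseteq h_v(c)$, so $P(h_v(c))\ge Q(A_v)/3\ge g_v/6$. They contribute at most $6M_1$.
\item Voters in $V_2$ contribute at most $6M_2$.
\end{itemize}
Thus $\pf^\star(\sigma)\le\pf(P)\le12(M_1+M_2)$.
\end{proof}

The lottery built in this proof depends on the hidden utilities, so it is not itself a voting rule. However, it bounds $\pf^\star(\sigma)$, which depends only on the rankings.

\begin{proposition}\label{prop:negative-upper}
Consider the rule that returns $P=(P^\star+U)/2$, where $\pf(P^\star)=\pf^\star(\sigma)$. Its $0$-mean distortion is at most $4\Lambda$. For every $p=-q<0$, its $p$-mean distortion is at most
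\[
e\left(\frac{24\,(2m)^q\,\Lambda^{\max\{1-q,\,0\}}}q\right)^{1/(1+q)}.
\]
\end{proposition}

\begin{proof}
We have $\pf(P)\le2\pf^\star(\sigma)$. Proposition~\ref{prop:geometric} and Lemma~\ref{lem:pf} give the claim for $p=0$.

Let $q>0$, and fix consistent utilities and a lottery $Q$ with $W_{-q}(Q)>0$. For $z\ge1$,
\[
\min\{z,\Lambda\}\le z^q\Lambda^{1-q}\quad\text{if }q\le1,
\qquad\qquad
\min\{z,\Lambda\}\le z^q\quad\text{if }q\ge1.
\]
Apply this with $z=1/u_v(Q)$ in Lemma~\ref{lem:refined}. With $G=\E_v[u_v(Q)^{-q}]$, we obtain
\[
\pf(P)\le24\,\Lambda^{\max\{1-q,\,0\}}\,G.
\]
When we substitute this into Lemma~\ref{lem:markov}, the factor $G$ cancels.
\end{proof}

\section{A Lower Bound for Every \texorpdfstring{$p$}{p}}\label{sec:lower}

We now show that no randomized rule improves on these guarantees. Each of the following bounds comes from a single profile on which every lottery has high distortion. We describe the constructions here and give the calculations in Appendix~\ref{app:lower}.

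For positive $p$, the voters have distinct favorites. One voter whose favorite is unlikely to be chosen turns out to care about nothing else, and all the others are indifferent.

\begin{proposition}\label{prop:positive-lower}
For $p>0$, we have $\opt_p(m)\ge2^{-1/p}\lfloor m^{p/(1+p)}\rfloor$.
\end{proposition}

For negative $p$, each voter begins with one candidate from each of $L$ classes of geometrically decreasing size, followed by a common compromise. The competing lottery favors a random $1/K$ fraction of each class. Each class gives the voter a separate chance to gain a factor of order $K$, so about an $L/K$ fraction of the voters do. The others fall back on the compromise, which is worth about $1/L$ to them. Longer lists thus create more victims but lower everyone else's utility. The best choice is $L=\Theta(\log m)$ when $|p|<1$, and $L=1$ otherwise.

\begin{proposition}\label{prop:negative-lower}
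For fixed $q>0$, we have $\opt_{-q}(m)=\Omega\bigl((m^q\Lambda^{\max\{1-q,\,0\}})^{1/(1+q)}\bigr)$.
\end{proposition}

For Nash welfare, one competing lottery must help essentially all voters. We divide the candidates into groups and let each ranking visit every group, in blocks of slowly increasing length. Whichever group the competitor chooses, each voter has a prefix in which that group is overrepresented by a factor of about $\ln m$.

\begin{proposition}\label{prop:nash-lower}
For all sufficiently large $m$, we have $\opt_0(m)\ge\ln m-2\ln\lceil\ln m\rceil-1$.
\end{proposition}

We can now assemble the main results.

\nashthm*

\begin{proof}
The first inequality is Proposition~\ref{prop:nash-lower}, and the second follows from Lemma~\ref{lem:pf}. For the third, take $\eta=1/\ln m$ in Proposition~\ref{prop:geometric}. The resulting bound is
\[
\frac{\ln m+\ln\ln m}{1-1/\ln m}=\ln m+\ln\ln m+1+o(1).\qedhere
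\]
\end{proof}

\mainthm*

\begin{proof}
For $p>0$, combine Propositions~\ref{prop:positive-upper} and~\ref{prop:positive-lower}. For $p=0$, use Theorem~\ref{thm:nash}. For $p=-q<0$, combine Propositions~\ref{prop:negative-upper} and~\ref{prop:negative-lower}, noting that $\max\{1-q,0\}/(1+q)=\gamma(p)$.
\end{proof}

\universalthm*

\begin{proof}
The rule of Proposition~\ref{prop:negative-upper} does not depend on $p$, which proves the first claim. For the second, use the geometric rule with $\eta=1/2$. It returns a lottery $P\ge U/2$ with $\pf(P)\le2\Lambda$. Apply Lemma~\ref{lem:pf} for $p=0$, and Lemma~\ref{lem:markov} with $G\ge1$ for $p\ne0$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} gives the order of growth for every fixed $p$, but two finer questions remain. Our constants for $p\ne0$ deteriorate as $p$ approaches zero, so we have not determined the optimal distortion when $p$ tends to zero with $m$. At $p=0$, the bounds of Theorem~\ref{thm:nash} differ by $3\ln\ln m+O(1)$. We do not know whether Nash welfare and proportional fairness have the same second-order term.

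There is also a difference between the two sides of the scale. One rule is asymptotically optimal for all $p\le0$, whereas our draw distribution for positive $p$ depends on $p$. Theorem~\ref{thm:universal} shows that ignoring $p$ costs at most a factor of $O((\log m)^{1/(1+p)})$ there. It would be interesting to know whether some loss is unavoidable.

\section*{AI Disclosure}
This paper, including its proofs, was produced by Claude, an AI system developed by Anthropic. No step relies on a computer calculation. The proofs have not been independently refereed.

\clearpage
\section*{\centering Appendix}
\appendix

\section{Proofs of the Lower Bounds}\label{app:lower}

In each construction we specify only the beginning of each ranking. The remaining candidates follow in an arbitrary fixed order. We then fix an arbitrary lottery $P$ and exhibit consistent utilities and a competing lottery $Q$.

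\subsection{Positive \texorpdfstring{$p$}{p}}

\begin{proof}[Proof of Proposition~\ref{prop:positive-lower}]
Take $K=\lfloor m^{p/(1+p)}\rfloor$ voters with distinct favorites. Some voter's favorite $c$ has $P(c)\le1/K$. Give that voter utility $1$ for $c$, and give every other voter utility $1/m$ for each candidate. Let $Q$ be concentrated on $c$. Since $K^{1+p}\le m^p$,
\[
W_p(Q)^p\ge\frac1K
\qquad\text{and}\qquad
W_p(P)^p\le K^{-1-p}+m^{-p}\le2K^{-1-p}.
\]
Hence $\dist_p(P)\ge2^{-1/p}K$.
\end{proof}

\subsection{Negative \texorpdfstring{$p$}{p}}

\begin{lemma}[Ladder construction]\label{lem:ladder}
Let $q>0$, and let $L$ and $K$ be positive integers such that
\[
L\le K,\qquad 2L\cdot2^LK\le m,\qquad 2K^{1+q}\le L^{1-q}(m/4)^q.
\]
Then $\opt_{-q}(m)\ge2^{-1/q}K/17$.
\end{lemma}

\begin{proof}
\emph{The profile.} Let $N$ be the largest multiple of $2^LK$ that is at most $m/(2L)$. The second hypothesis gives
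\begin{equation}\label{eq:N}
\frac m{4L}\le N\le\frac m{2L}.
\end{equation}
Choose disjoint sets of candidates $C_1,\ldots,C_L$ with $|C_j|=2^{-j}N$, and one further candidate $c^\star$. For each tuple $(c_1,\ldots,c_L)\in C_1\times\cdots\times C_L$, include one voter whose ranking begins
\[
c_1\succ c_2\succ\cdots\succ c_L\succ c^\star.
\]

\emph{The utilities and the competitor.} Partition each $C_j$ into $K$ blocks of equal size. Independently for each $j$, choose one block $B_j$ uniformly at random, and write $B=(B_1,\ldots,B_L)$. Let $Q_B$ put mass $1/2$ on $c^\star$ and spread mass $1/(2L)$ uniformly over each $B_j$.

Call a voter \emph{marked at $j$} if $j$ is the first index with $c_j\in B_j$, and \emph{unmarked} if there is no such index. A voter marked at $j$ has utilities
\[
u_v(c)=2^{-j}\,\one\bigl[c\in\{c_1,\ldots,c_j\}\bigr]+\frac{1-j2^{-j}}m.
\]
An unmarked voter has utility $1/(L+1)$ for each of her first $L+1$ candidates. These utilities are consistent with the profile. For every $B$, the fraction of marked voters is
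\[
f=1-\left(1-\frac1K\right)^L\ge1-e^{-L/K}\ge\frac L{2K},
\]
where the last step uses $L\le K$.

\emph{The welfare of the competitor.} By~\eqref{eq:N}, a voter marked at $j$ has
\[
u_v(Q_B)\ge2^{-j}Q_B(c_j)=2^{-j}\cdot\frac{K}{2L|C_j|}=\frac K{2LN}\ge\frac Km.
\]
An unmarked voter has $u_v(Q_B)\ge1/(2(L+1))\ge1/(4L)$. The third hypothesis gives
\[
f\left(\frac mK\right)^q\ge\frac{Lm^q}{2K^{1+q}}\ge(4L)^q.
\]
Hence, for every $B$,
\begin{equation}\label{eq:competitor}
\E_v[u_v(Q_B)^{-q}]\le f\left(\frac mK\right)^q+(4L)^q\le2f\left(\frac mK\right)^q.
\end{equation}

\emph{The welfare of $P$.} Draw $B$ and a uniformly random voter $v$ independently. Each fixed voter is marked at $j$ with probability $K^{-1}(1-1/K)^{j-1}\le1/K$. This probability does not depend on the voter, so conditional on being marked at $j$, the voter is still uniformly distributed. Therefore,
\[
\E\bigl[u_v(P)\bigm|v\text{ is marked at }j\bigr]
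\le\frac1m+2^{-j}\sum_{i\le j}\frac{P(C_i)}{|C_i|}
=\frac1m+\frac1N\sum_{i\le j}2^{i-j}P(C_i).
\]
Since $\sum_j\sum_{i\le j}2^{i-j}P(C_i)\le2$, it follows that
\[
\E\bigl[u_v(P)\bigm|v\text{ is marked}\bigr]
\le\frac1m+\frac1{Kf}\cdot\frac2N
\le\frac1m+\frac2L\cdot\frac{8L}m=\frac{17}m.
\]
The map $t\mapsto t^{-q}$ is convex and decreasing, so Jensen's inequality gives $\E[u_v(P)^{-q}]\ge f(m/17)^q$. Some choice of $B$ thus satisfies $\E_v[u_v(P)^{-q}]\ge f(m/17)^q$. For this choice,~\eqref{eq:competitor} yields
\[
\left(\frac{W_{-q}(Q_B)}{W_{-q}(P)}\right)^q
=\frac{\E_v[u_v(P)^{-q}]}{\E_v[u_v(Q_B)^{-q}]}
\ge\frac12\left(\frac K{17}\right)^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:negative-lower}]
We may assume that $m$ is large in terms of $q$. Let $L=1$ if $q\ge1$, and let $L=\lfloor\frac14\log_2m\rfloor$ if $q<1$. In both cases put
\[
K=\left\lfloor\left(\frac{L^{1-q}(m/4)^q}2\right)^{1/(1+q)}\right\rfloor
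=\Theta\Bigl(\bigl(m^q\Lambda^{\max\{1-q,\,0\}}\bigr)^{1/(1+q)}\Bigr).
\]
The third hypothesis of Lemma~\ref{lem:ladder} holds by definition. The first holds because $K$ grows polynomially in $m$. For the second, if $q\ge1$, then $2L\cdot2^LK=4K\le m$. If $q<1$, then $K\le L\sqrt m$ and $2^L\le m^{1/4}$, so $2L\cdot2^LK\le2L^2m^{3/4}\le m$. The lemma gives the result.
\end{proof}

\subsection{Nash welfare}

\begin{proof}[Proof of Proposition~\ref{prop:nash-lower}]
\emph{The parameters.} Let $r=\lceil\ln m\rceil$, $\ell=\ln m-2\ln r$, and $K=\lfloor r\ell\rfloor$. For large $m$ we have $1\le K\le r^2$. Define block lengths $b_i$ and their partial sums $S_i=b_1+\cdots+b_i$ by
\[
S_0=0,\qquad b_1=1,\qquad b_i=\lceil S_{i-1}/r\rceil\quad\text{for }i\ge2.
\]
Then $S_{i-1}\le rb_i$, so
\begin{equation}\label{eq:blocks}
S_i\le(r+1)b_i.
\end{equation}
Also $b_i\le(r+S_{i-1})/r$, which gives $r+S_i\le r(1+1/r)^i$ by induction. For $i\le K$, it follows that
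\[
b_i\le(1+1/r)^{i-1}\le e^{K/r}\le\frac m{r^2}\le\frac mK.
\]
As $b_i$ is an integer, it is at most $N:=\lfloor m/K\rfloor$.

\emph{The profile.} Choose disjoint groups of $N$ candidates each, indexed by the residues modulo $K$. Include one voter for each choice of a residue $s$ and a linear order within every group. Her ranking begins with $K$ blocks. Block $i$ consists of the first $b_i$ candidates of group $s+i$, in the chosen order.

\emph{The utilities and the competitor.} For a residue $g$, let $Q_g$ be uniform on group $g$. A voter with shift $s$ has a unique $i\in\{1,\ldots,K\}$ with $s+i\equiv g\pmod K$. Let her utility be uniform on the prefix $A_{v,i}$ formed by her first $i$ blocks. This prefix contains exactly $b_i$ members of group $g$, so
\[
\frac{u_v(P)}{u_v(Q_g)}=\frac{N}{b_i}\,P(A_{v,i}).
\]

Draw $g$ and $v$ independently and uniformly. The index $i$ is then independent of $v$. For a uniformly random voter, each of the first $S_K$ positions is occupied by a uniformly random member of the $KN$ grouped candidates. Hence $\E_v[P(A_{v,i})]\le S_i/(KN)$ for each fixed $i$, and~\eqref{eq:blocks} gives
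\[
\E_{g,v}\left[\frac{u_v(P)}{u_v(Q_g)}\right]\le\max_{i\le K}\frac{S_i}{Kb_i}\le\frac{r+1}K.
\]
Fix a residue $g$ for which the average over voters is at most $(r+1)/K$. The geometric mean is at most the arithmetic mean, so $W_0(P)/W_0(Q_g)\le(r+1)/K$. Finally, because $\ell\le r$,
\[
\dist_0(P)\ge\frac K{r+1}\ge\frac{r\ell-1}{r+1}=\ell-\frac{\ell+1}{r+1}\ge\ell-1.\qedhere
\]
\end{proof}

\end{document}
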